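\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\mathrm{pt}}
\title{The open GW-formula in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossings anti-canonical divisor in a Fano manifold $Y$. El Alami related discs tangent to $D$ to powers of the super-potential, in degrees up to the pseudo-index of $Y$. We remove the bound on the degree. The tangency counts multiply with structure constants that depend only on $(Y,D)$. These are the constants of the mirror algebra when $Y\setminus D$ contains a dense torus, and we compute them explicitly when $D$ is smooth. We also extend El Alami's super-potential formula to monotone lifts in all Fano cyclic covers with smooth ample branch divisor, and we prove his conjecture on weak LG-models.
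\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{EA}, El Alami studied an $r$-fold cyclic covering $\phi:X\to Y$ of Fano manifolds, branched along a smooth ample divisor $D$, and computed the super-potential of the lift $L_X$ of a Lagrangian torus $L\subseteq Y\setminus D$. His formula assumes that $c_1(Y)-D$ is nef and that $L$ is \emph{Maslov positive}: $\frac12\mu(v)\geq\max\{v\cdot D,1\}$ for every non-constant holomorphic disc $v$. It comes from an open GW-formula for discs with one tangency of order $r$, which he proves when $r$ is at most the pseudo-index $j_Y$. We extend both formulas beyond these ranges.

Throughout, $(Y,I,\omega)$ is a K\"ahler Fano manifold of dimension $n\geq2$, and Lagrangians are closed, connected, oriented and spin. Disc counts are formal sums $P=\sum P[\alpha]q^\alpha$ over $\alpha\in H_2(Y,L)$, with finitely many terms below any given area. The super-potential $W_L$ counts Maslov index $2$ discs through a point of $L$. We write $W_L=W_L^{Y\setminus D}+W_L^D$, separating the discs that miss $D$ from those that meet it. The descendant $\langle\psi_{k}\pt\rangle_\beta$ of $Y$ is taken to be zero for $k<0$.

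\begin{theorem}\label{thm:cover}
Let $\phi:X\to Y$ be any $r$-fold cyclic covering of Fano manifolds, $r\geq2$, branched along a smooth ample divisor $D$. Let $L\subseteq Y\setminus D$ be a Lagrangian and $L_X$ a component of $\phi^{-1}(L)$. Suppose that $L_X$ is monotone or, more generally, that
\begin{equation}\label{eq:pos}
\tfrac12\mu(v)>\tfrac{r-1}{r}\,v\cdot D
\end{equation}
for all non-constant $I$-holomorphic discs $v$ on $L$. Then
\begin{equation}\label{eq:cover}
\phi_*W_{L_X}=W_L^{Y\setminus D}+(W_L^D)^r-\sum_\beta\frac{(D\cdot\beta)!}{(D\cdot\beta/r)!}\,\langle\psi_{c_1(\beta)-2}\pt\rangle_\beta\,q^\beta,
\end{equation}
where $\beta$ runs over the curve classes of $Y$ with $c_1(\beta)-\frac{r-1}{r}D\cdot\beta=1$.
\end{theorem}

Maslov positivity implies \eqref{eq:pos}. When $c_1(Y)-D$ is nef, only classes with $c_1(\beta)=D\cdot\beta=r$ occur, and we recover \cite[Theorem 1.1]{EA}. The other classes do contribute in general, for instance in the sextic double solid (\S\ref{sec:example}). Our second result is \cite[Conjecture 1.3]{EA}.

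\begin{theorem}\label{thm:LG}
Let $r$ divide the index of $Y$, and let $X$ be the $r$-fold cyclic cover branched along a smooth anti-canonical divisor. If $f$ is a weak LG-model for $Y$, then $f^r-c_0(f^r)$ is a weak LG-model for $X$. Here $c_0$ denotes the constant term.
\end{theorem}

Now let $D=D_1+\dots+D_N$ be simple normal crossings and anti-canonical. Following \cite{EA}, call $L\subseteq U=Y\setminus D$ \emph{admissible} if $\omega$ vanishes on $\pi_2(U,L)$ and $\mu(\alpha)=2\alpha\cdot D$ for all $\alpha$. A \emph{contact type} $p$ records the orders of contact of a germ with the $D_i$, and the stratum where the contact occurs. Let $\tau_p$ count the discs through a point of $L$ which meet $D$ at a single point, with type $p$. In particular $\tau_0=1$.

\begin{theorem}\label{thm:snc}
There are integers $c^p_{p_1,\dots,p_m}(\beta)\geq0$, depending only on $(Y,D)$, such that for every admissible $L$ and all contact types $p_1,\dots,p_m$,
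\begin{equation}\label{eq:product}
\tau_{p_1}\cdots\tau_{p_m}=\sum_{p,\beta}c^p_{p_1,\dots,p_m}(\beta)\,q^\beta\tau_p .
\end{equation}
If $U$ contains a dense algebraic torus, they are the structure constants of the Keel--Yu mirror algebra. Thus $\vartheta_p\mapsto\tau_p$ is a ring homomorphism.

For any $(Y,D)$, let $r_i=\alpha\cdot D_i\geq0$ and $r=\sum r_i\geq2$. Let $\mathbf r$ be the list consisting of $r_i$ transverse contacts with each $D_i$, and put $\tau^D_\alpha=\sum_p\tau_p[\alpha]$. Then
\begin{equation}\label{eq:main}
W_L^r[\alpha]=\frac{r!}{r_1!\cdots r_N!}\Big(\tau^D_\alpha+\sum_{p\neq0,\ \beta\neq0}c^p_{\mathbf r}(\beta)\,\tau_p[\alpha-\beta]\Big)+r!\sum_{\beta\mapsto\alpha}\langle\psi_{r-2}\pt\rangle_\beta .
\end{equation}
\end{theorem}

The first sum in \eqref{eq:main} involves only curve classes with $0<c_1(\beta)<r$. For $r\leq j_Y$ it is empty, and what remains is \cite[Theorem 2.22]{EA}. When $D$ is smooth, contact types are integers and all the constants can be computed. Put
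\[
G_m=m!\sum_{c_1(\beta)=m}\langle\psi_{m-2}\pt\rangle_\beta\,q^\beta\quad(m\geq1),\qquad G_0=1,\qquad g(t)=\sum_{m\geq2}\frac{G_m}{m}t^m .
\]

\begin{theorem}\label{thm:smooth}
If $D$ is smooth and anti-canonical and $L$ is admissible, then for every $r\geq1$,
\[
W_L^r=G_r+\sum_{s=1}^r\frac rs\,\big([t^{r-s}]\,e^{sg(t)}\big)\,\tau_s .
\]
\end{theorem}

For a plane cubic, with $q=1$, this gives $\tau_4=W_L^4-8W_L$ and $\tau_6=W_L^6-12W_L^3-18$.

Like \cite{EA}, we let the contact points move between the centre and the boundary of the disc. The difficulty above the pseudo-index is that a collision produces trees of spheres, which may be multiply covered or lie in $D$. We keep the complex structure integrable near the collision and cut the curves along a small circle around it. The contribution of all the trees becomes an intersection number in the loop space of $U$, which does not depend on what lies outside the circle. We can then compute it with rational curves in place of discs.

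\medskip
\textbf{Related works.}
For smooth $D$ and exact monotone $L$, Tonkonog \cite{To}, using work of Ganatra and Pomerleano \cite{GP}, expanded $W_L^r$ in the $\tau_s$. His coefficients are structure constants of $SH^0(U)$, which he did not compute. Their enumerative meaning is raised as a problem in both \cite{To} and \cite{EA}. Theorem \ref{thm:smooth} determines them whenever there is such an $L$ with non-constant potential. Diogo, Tonkonog, Vianna and Wu \cite{DTVW} recently proved a super-potential formula with a descendant correction for a different construction, the Biran lift.

The closed-string side has a large literature. Mirror algebras are constructed in \cite{GS,KY,KWY}, and Johnston \cite{J1} showed that those of \cite{GS} and \cite{KY} agree. Our condition along the circle is a complex analogue of the boundary conditions imposed on non-archimedean discs in \cite{KY,KWY}. The splitting of boundary values follows \cite{RRS}. Budur \cite{Bu} has recently obtained theta classes from loop spaces and compared loop and symplectic cohomology for surfaces. We claim no priority for our closed-string lemmas. In particular, the enumerativity of $G_m$ is due to Mandel \cite{Ma} and Johnston \cite{J2}, and the role of $g$ in the mirror algebra of a smooth pair is known from \cite{GRZ,Yo,J2}. Our contribution in Theorems \ref{thm:snc} and \ref{thm:smooth} is that discs on a Lagrangian obey these algebraic rules. When $D$ is singular and $U$ contains no dense torus, we do not prove that our constants equal the punctured invariants of \cite{GS}.

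\section{Discs with arbitrary tangency}

\subsection{Preliminaries}
In this section, except in Lemma \ref{lem:desc}, $D$ is simple normal crossings and anti-canonical, and $L$ is admissible. Let $\V=TY(-\log D)$, and let $\Omega$ be a logarithmic volume form trivializing $\det\V$. \emph{Very general} means outside countably many proper subvarieties. Since $L$ is totally real of dimension $n$, it contains very general points of $Y$. We use Gromov compactness, gluing of regular curves at unconstrained nodes, and the orientations induced by the spin structure, as in \cite{MS,FOOO} and \cite[\S2.5]{EA}.

A \emph{contact type} is a pair $p=(\mathbf v,S)$. Here $\mathbf v\in\Z_{\geq0}^N$, and $S$ is a connected component of the set of points lying on exactly those $D_i$ with $v_i>0$. Put $|p|=\sum v_i$. A holomorphic germ has type $p$ if it passes through $S$ and meets each $D_i$ with order $v_i$. In a chart where $D=\{x_1\cdots x_l=0\}$, and after renumbering, it has the form
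\begin{equation}\label{eq:germ}
h(z)=\big(z^{v_1}e^{f_1(z)},\dots,z^{v_l}e^{f_l(z)},f_{l+1}(z),\dots,f_n(z)\big).
\end{equation}
Its \emph{leading term} is $(e^{f_1(0)},\dots,e^{f_l(0)},f_{l+1}(0),\dots,f_n(0))$. This is a point of the $(\C^*)^l$-bundle $T_p\to S$ associated with the normal bundles of the $D_i$. The variety $T_p$ is smooth and irreducible of dimension $n$, and $T_0=U$.

A \emph{contact datum} is a finite sum $E=\sum p_a[z_a]$ with distinct $z_a$. A curve $h$ has datum $E$ if it has type $p_a$ at $z_a$ and meets $D$ nowhere else. First order deformations that preserve $E$ are sections of $h^*\V$. The value of such a section at a point is the variation of the leading term there.

Fix $\kappa$ with $\kappa D$ very ample. This gives a closed embedding $U\subseteq\C^M$, in which a germ of type $p$ has a pole of order exactly $\kappa|p|$.

\subsection{Compactness}
The following lemma replaces any analysis of spheres inside $D$.

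\begin{lemma}\label{lem:thin}
For each $p$ and $K$ there is a proper subvariety $Z_{p,K}\subset T_p$ with the following property. Let $h_j$ and $h$ be holomorphic maps from a disc to $Y$ which meet $D$ at most at $0$, with total order at most $K$. Suppose that $h_j\to h$ locally uniformly away from $0$, and that $h$ has type $p$ and leading term outside $Z_{p,K}$. Then $h_j$ has type $p$ for large $j$, and $h_j\to h$ uniformly near $0$.
\end{lemma}

\begin{proof}
We first reduce to finite dimensions by Newton's method, as in \cite{El}. Let $F$ be a tuple of generators of the ideal $\mathfrak a$ of $U\subseteq\C^M$. Since $U$ is smooth and affine, there is a polynomial self-map $R$ of $\C^M$ with $R\equiv\mathrm{id}$ modulo $\mathfrak a$ and $F\circ R\equiv0$ modulo $\mathfrak a^2$. Hence, for some constant $C$ and integer $a$,
\[
|R(x)-x|\leq C(1+|x|)^a|F(x)|,\qquad |F(R(x))|\leq C(1+|x|)^a|F(x)|^2 .
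\]
On a set $\{|F(x)|<\epsilon(1+|x|)^{-a}\}$, the iterates of $R$ therefore converge to a holomorphic retraction $\rho$ onto $U$. It satisfies $|\rho(x)-x|\leq C'(1+|x|)^a|F(x)|$.

Let $A$ be the affine variety of Laurent polynomials
\[
P=\sum_{-\kappa K\leq i\leq e}P_iz^i,\quad P_i\in\C^M,\qquad\text{with}\quad F(P)=O(z^{a\kappa K+1}).
\]
Take $e$ so large that $A$ contains the truncation of every germ of total order at most $K$. For $P\in A$, the map $\rho\circ P$ is defined on a punctured disc, locally uniformly in $P$. It is holomorphic in $(z,P)$ and equals $P+O(z)$.

A germ of type $p$ is $[z^{\kappa|p|}:z^{\kappa|p|}h]$ in homogeneous coordinates. Its type and leading term are thus determined algebraically by its Laurent expansion modulo $z$. So the type of $\rho\circ P$ partitions $A$ into finitely many constructible sets $A_p$, with algebraic leading term maps $A_p\to T_p$. Let $Z_{p,K}$ be the Zariski closure of the image of $\bigcup_{p'\neq p}A_p\cap\overline{A_{p'}}$. The truncations of the $h_j$ converge to that of $h$, so $h_j$ has type $p$ for large $j$. The maximum principle for $z^{\kappa|p|}h_j$ then gives uniform convergence.

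It remains to show that $Z_{p,K}\neq T_p$. Suppose that an irreducible subvariety of $A_p\cap\overline{A_{p'}}$ dominates $T_p$. Resolve a component of $\overline{A_{p'}}$ containing it, so that the preimage of its closure is a divisor. Slice the resolution at a general point of a dominating component of that divisor. We get a holomorphic family of germs $h(z,b,t)$, with $b$ in an $n$-dimensional polydisc $B$ and $t$ in a disc. It has type $p'$ for $t\neq0$. For $t=0$ it has type $p$, and its leading term is an open embedding $B\to T_p$.

For $z\neq0$, consider the $n$-form $\Omega_z=h(z,\cdot,\cdot)^*\Omega$ in the variables $(b,t)$. Where $t\neq0$ the type is constant, so $\partial_{b_i}h$ and $\partial_th$ are holomorphic sections of $h^*\V$. The negative Laurent coefficients of $\Omega_z$ vanish there, hence everywhere. Thus $\Omega_z$ is holomorphic across $z=0$. Moreover $\Omega_0$ restricts to a volume form on $B\times\{0\}$. Near $z=t=0$, the kernel of $\Omega_z$ is therefore spanned by a holomorphic vector field
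\[
\partial_t+\sum a_i(z,b,t)\partial_{b_i}.
\]
For $z\neq0$ this is also the kernel of the differential of $h(z,\cdot,\cdot)$. Integrating, we find $h(z,b,t)=h(z,\gamma(z,b,t),0)$ with $\gamma$ holomorphic across $z=0$. The right side has the form \eqref{eq:germ} for the type $p$. So $p'=p$, a contradiction.
\end{proof}

Call a leading term \emph{good} if it lies outside $Z_p=\bigcup_KZ_{p,K}$, and \emph{bad} otherwise. Suppose a non-constant sphere $w$ meets $D$ only at $0$. Then $w(jz)$ converges to the constant $w(\infty)$ away from $0$, so $w(\infty)\in Z_0$. Hence
\begin{equation}\label{eq:noA1}
\text{a non-constant sphere through a good point of $U$ has at least two contact points.}
\end{equation}

\subsection{Transversality}\label{sec:moduli}
Fix a very general point $y\in L$. We use domain-dependent compatible almost complex structures $\J=(J_z)_{z\in\DD}$ that equal $I$ near $D$. Call $\J$ \emph{adapted} to $E$ if $J_z=I$ on all of $Y$ for $z$ near the points of $E$. Let $\mathscr T(E)$ be the space of $\J$-holomorphic maps $u:(\DD,\partial\DD)\to(Y,L)$ with $u(1)=y$ and datum $E$. It has index zero, because $\mu(u)=2u\cdot D$.

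A non-constant disc has immersed points near $\partial\DD$, where $\J$ can be perturbed freely. So evaluation of jets at the chosen interior points is a submersion on the universal moduli space, as in \cite[\S6]{CM}. For generic adapted $\J$, all the spaces $\mathscr T(E')$ with $E'$ supported on these points are then regular. Bad leading terms have real codimension at least two. So the leading terms at these points are good, and they stay good along generic paths of data. The constant disc is regular and has the good leading term $y$.

Consider a Gromov limit of discs whose contact points converge in the interior of $\DD$. By positivity of intersections, every intersection of a disc component with $D$ attracts contact points. So does every tree of spheres, as $D$ is ample. By admissibility, non-constant discs meet $D$. Hence there are no disc bubbles, and spheres occur only at limits of contact points. By Lemma \ref{lem:thin}, they do not occur at such a point if the leading term there is good and no contact points collide. The count
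\[
\mathcal N(E)=\sum_{u\in\mathscr T(E)}\operatorname{sign}(u)\,q^{[u]}
\]
is thus defined, and is independent of $\J$ and of the positions $z_a$. For the same reason, each coefficient is unchanged by a small Hamiltonian isotopy of $L$. Such an isotopy makes $L$ transverse to the strata of $Z_{0,K}$, and then $L\setminus Z_{0,K}$ is connected. So $\mathcal N(E)$ is also independent of $y$. We define
\[
\tau_p=\mathcal N(p[0]).
\]

\begin{lemma}\label{lem:boundary}
We have $\mathcal N(\sum p_a[z_a])=\prod\tau_{p_a}$. If $e_i$ is the type of a transverse contact with $D_i$, then $\tau_{e_i}$ is the part of $W_L$ that counts discs meeting $D_i$.
\end{lemma}

\begin{proof}
We use the degeneration of \cite{EA}. Move the $z_a$ radially to distinct points of $\partial\DD\setminus\{1\}$. The domain breaks into a central disc carrying the point $1$, and one outer disc for each $z_a$. Choose a generic family of adapted $\J$ converging to generic adapted data on the outer discs. There is no further bubbling, by the discussion above. The central disc misses $D$, so it is the constant $y$. Gluing gives the first claim.

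For the second, join an adapted $\J$ to a generic domain-independent $J$, staying close to $I$. The only possible degeneration is a constant disc with a sphere of Chern number one through $y$. This is excluded near $I$ by \eqref{eq:noA1} and Gromov compactness. For domain-independent $J$, the conditions at $0$ and $1$ just fix the parametrization of a Maslov index $2$ disc through $y$.
\end{proof}

We also count $I$-holomorphic spheres $w$ with $w(\infty)=y$ and datum $E$ in $\C$. Fix $E$ and take $y$ very general. By generic smoothness, $w^*\V$ is generated at $\infty$ by global sections. It has degree zero, so it is trivial. Hence $w$ is regular. Its leading term at any prescribed point is a locally biholomorphic function of $y$, so it is good. For general $(E,y)$, denote the count by
\[
\eta(p_1,\dots,p_m)=\sum_wq^{[w]}.
\]
This is the count of \cite[Definition 1.1]{KY}. Note that $\eta(0)=1$, and that $\eta(p)=0$ for $p\neq0$ by \eqref{eq:noA1}.

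The discussion of bubbling applies to these spheres too, provided there is no bubble tree at $\infty$. Such a tree would contain a non-constant sphere through $y$. As no contact points approach $\infty$, this sphere could meet $D$ only at the node leading to the principal component. That contradicts \eqref{eq:noA1}.

\subsection{Colliding contact points}
Let $\Delta$ be a closed disc centred at $0$. Let $\mathscr H(E)$ be the complex Hilbert manifold of holomorphic $W^{2,2}$ maps $\Delta\to Y$ with datum $E$. Fix $h_0\in\mathscr H(p[0])$ with good leading term and image in a chart. Formula \eqref{eq:germ}, with $f\in W^{3/2,2}(\partial\Delta,\C^n)$, parametrizes the loops near $h_0|_{\partial\Delta}$. Write $f=f_++f_-$, where $f_+$ has the non-negative Fourier modes. The locus $\{f_-=0\}$ consists of the boundary values of the discs of type $p$ near $h_0$.

A \emph{slice} at $h_0$ is a germ of a real submanifold $\{f_+=\varphi(f_-)\}$ through $h_0|_{\partial\Delta}$, with $\varphi$ smooth. Equivalently, its tangent space is a complement to that of $\{f_-=0\}$, so the notion does not depend on the chart. Given $E=\sum_{a=1}^mp_a[z_a]$ and $\delta>0$, consider the equation
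\begin{equation}\label{eq:slice}
h\in\mathscr H(E),\qquad f_+(h)=\varphi(f_-(h)),\qquad\|f_-(h)\|\leq\delta .
\end{equation}
A solution has a class $\beta=[h]-[h_0]\in H_2(Y)$, with $c_1(\beta)=\sum|p_a|-|p|$.

\begin{proposition}\label{prop:local}
Take $\delta$ small, and then the $z_a$ close to $0$. After a generic small translation of $\varphi$, the signed number of solutions of \eqref{eq:slice} in class $\beta$ is a non-negative integer $c^p_{p_1,\dots,p_m}(\beta)$. It is independent of $\Delta$, $h_0$, the slice and the $z_a$. As the $z_a$ tend to $0$, the solutions for a slice at $h_0$ converge to $h_0$ away from $0$.
\end{proposition}

\begin{proof}
\emph{Compactness.} Take a sequence of solutions, with $z_a$ allowed to vary. After passing to a subsequence, the $z_a$ converge and the boundary values converge uniformly. Apply the maximum principle to the holomorphic maps $\prod(z-z_a)^{\kappa|p_a|}h:\Delta\to\C^M$. It shows that the solutions converge uniformly away from the limits of the $z_a$. The functions $f$ then extend holomorphically to a fixed annulus inside $\partial\Delta$ and converge there. So $f_-$ converges in norm, and hence so does $f_+=\varphi(f_-)$.

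If all the $z_a$ tend to $0$, the limit meets $D$ at most at $0$. For small $\delta$, Lemma \ref{lem:thin} with $K=\sum|p_a|$ shows that it has type $p$ and is uniformly close to $h_0$. It therefore has $f_-=0$ and equals $h_0$. Thus no solution reaches $\|f_-\|=\delta$ when the $z_a$ are small. This holds uniformly over compact families of slices and under small translations. If instead the $z_a$ stay distinct, then by Lemma \ref{lem:thin} either no bubbling occurs, or the limit has a bad leading term at some $z_a$.

\emph{Index.} Extend $h^*\V$ to a bundle $\mathscr E$ on $\PP^1$, using the logarithmic frame of the chart along $\partial\Delta$. The form $\Omega$ shows that $\deg\mathscr E=0$. On $T_h\mathscr H(E)$, the complex linear map $df_+$ has kernel and cokernel $H^0$ and $H^1$ of $\mathscr E(-[\infty])$. So it has index zero. The map $df_-$ is compact, since $f_-$ extends across $\partial\Delta$. Hence \eqref{eq:slice} is Fredholm of index zero, and we orient it by deforming its linearization to $df_+$.

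The linearized equation makes sense for any holomorphic bundle on $\Delta$ that is framed along $\partial\Delta$ and has degree zero. Such bundles form a connected family. Our orientation is the continuous one that is positive at the trivial bundle, so it does not depend on the chart.

\emph{Invariance.} The index is also zero on $\mathscr H(E')$, for each of the finitely many data $E'$ of a possible limit. Bad leading terms have codimension at least two. By Sard--Smale, they are avoided in one-parameter families once we translate $\varphi$ by a generic small path. So the count is invariant under motions of the $z_a$, and under homotopies of slices whose base discs have leading terms outside $Z_{p,K}$.

Slices at a given $h_0$ form a convex set. Shrinking $\Delta$ turns a slice into another slice with the same solutions: take the inner boundaries of the holomorphic annuli whose outer boundary lies on the given slice. Finally, the germs with leading term in $T_p\setminus Z_{p,K}$ form a connected set. This proves independence of all choices. For constant $\varphi$ every sign is positive.
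\end{proof}

By Gromov compactness, a class $\beta$ that contributes is zero or is the class of a tree of spheres. If $\beta=0$, the solutions converge uniformly to $h_0$. They then have the form \eqref{eq:germ}, with each $z^{v_i}$ replaced by the monic polynomial prescribed by $E$, and with $f$ replaced by $f_+$. So for constant $\varphi$ there is exactly one solution when such a disc has datum $E$, and none otherwise. In particular,
\begin{equation}\label{eq:degree0}
c^p_{\mathbf r}(0)=1\ \text{ if $p$ has contact orders $(r_1,\dots,r_N)$},\qquad c^p_{\mathbf r}(0)=0\ \text{ otherwise}.
\end{equation}
Write $c^p_{p_1,\dots,p_m}=\sum_\beta c^p_{p_1,\dots,p_m}(\beta)q^\beta$. This is a finite sum.

\begin{proposition}\label{prop:ope}
For all contact types,
\begin{align}
\mathcal N\Big(\sum p_a[z_a]\Big)&=\sum_pc^p_{p_1,\dots,p_m}\,\tau_p,\label{eq:opeD}\\
\eta(p_1,\dots,p_m,p_1',\dots,p_k')&=\sum_pc^p_{p_1,\dots,p_m}\,\eta(p,p'_1,\dots,p'_k).\label{eq:opeS}
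\end{align}
\end{proposition}

\begin{proof}
Take a sequence of data $E_j=\sum p_a[z_{a,j}]$ with $z_{a,j}\to0$. Choose $\J$ equal to $I$ for $z$ near $0$, and generic for all the $E_j$ and all the $p[0]$. Fix a class $\alpha$. By \S\ref{sec:moduli}, for large $j$ every disc of class $\alpha$ in $\mathscr T(E_j)$ is close, away from $0$, to one of finitely many regular discs $u\in\mathscr T(p[0])$. These have good leading terms.

Choose a small disc $\Delta$ around $0$. The $\J$-holomorphic maps on $\DD\setminus\operatorname{int}\Delta$ which are near $u$, take $\partial\DD$ to $L$ and send $1$ to $y$ form a Hilbert manifold. The linearized operator at $u$ is bijective. This says precisely that restriction to $\partial\Delta$ embeds this manifold as a slice at $u|_\Delta$. The discs of $\mathscr T(E_j)$ near $u$ are the solutions of \eqref{eq:slice} for this slice. They are regular and no limit has a bad leading term, so no translation is needed to count them.

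The spin orientation and the orientation of Proposition \ref{prop:local} are both continuous over the connected family of framed bundles on $\Delta$. They therefore differ by a single sign, which is $\operatorname{sign}(u)$. Summing over $u$ proves \eqref{eq:opeD}.

For \eqref{eq:opeS}, fix very general $E'=\sum p'_b[z'_b]$ and $y$, and then general $E_j$. A limit of spheres with data $E_j+E'$ meets $D$ only at $0$ and the $z'_b$. By \S\ref{sec:moduli} it is regular, with good leading terms at these points. By Lemma \ref{lem:thin} its datum is $p[0]+E'$ for some $p$. Now repeat the argument, using the maps on $\PP^1\setminus\operatorname{int}\Delta$ that have datum $E'$ and send $\infty$ to $y$.
\end{proof}

\subsection{Counting}
We state the next lemma for any ample divisor $D$ not containing $y$, since we need it again in \S\ref{sec:covers}. Let $\mathscr G$ be the space of genus zero stable maps of class $\beta\neq0$ with a parametrized principal component $w$, no bubble at $\infty$, and $w(\infty)=y$. The \emph{divisor} of such a map is $w^*D$ plus the $D$-degree of each bubble tree, placed at its point of attachment. It lies in $\Sym^m\C$, where $m=D\cdot\beta$.

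\begin{lemma}\label{lem:desc}
Suppose $m=e+rk$ and $c_1(\beta)=m-k$. For $E\in\Sym^e\C$, let $\mathscr G_E\subseteq\mathscr G$ be the locus where the divisor lies in $E+r\Sym^k\C$. Assume that every element of $\mathscr G_{e[0]}$ has constant principal component and all its bubbles at $0$. Then each $\mathscr G_E$ is proper, with virtual count
\[
\frac{m!}{k!}\,\langle\psi_{c_1(\beta)-2}\pt\rangle_\beta .
\]
\end{lemma}

\begin{proof}
We use Givental's localization on graph spaces \cite{Gi,GrP}. Let $Q$ be the affine space of tuples of polynomials $(P_0,\dots,P_M)$ of degree at most $\kappa m$, with coefficient $(1,y)$ in that degree. Givental's contraction to quasi-maps is a proper morphism $\mathscr G\to Q$. The divisor is recovered from $P_0$ by taking a $\kappa$-th root.

Put $\mathscr G'=\mathscr G\times_{\Sym^m\C}(\Sym^e\C\times\Sym^k\C)$. Rescaling $z$ acts with positive weights on $Q\times\Sym^e\C\times\Sym^k\C$, and the image of $\mathscr G'$ is a closed cone. By assumption, this cone meets $\{E=e[0]\}$ at most in its vertex. So $\mathscr G'\to\Sym^e\C$ is proper.

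The fixed locus of $\mathscr G$ is $ev^{-1}(y)\subseteq\overline{\mathscr M}_{0,1}(Y,\beta)$. Its virtual normal bundle has Euler class $\hbar(\hbar-\psi)$. The equivariant volume of $[\mathscr G]^{\rm vir}$ is therefore $\hbar^{k-m}\langle\psi_{c_1(\beta)-2}\pt\rangle_\beta$. The space $\Sym^j\C$ has weights $1,\dots,j$, hence volume $1/(j!\hbar^j)$. So the Gysin pullback $[\mathscr G']^{\rm vir}$ has volume
\[
\hbar^{k-m}\langle\psi_{c_1(\beta)-2}\pt\rangle_\beta\cdot\frac{m!\,\hbar^m}{e!\,\hbar^e\;k!\,\hbar^k}.
\]
Dividing by the volume of $\Sym^e\C$ gives its degree over $\Sym^e\C$.
\end{proof}

Return to anti-canonical $D$ and take $k=0$. The hypothesis of the lemma holds by \eqref{eq:noA1}. For general $E$, a bubble in $\mathscr G_E$ would be a sphere of degree one through a good point $w(z_a)\in U$, which is impossible. So $\mathscr G_E$ consists of regular smooth spheres. We sort them according to which points of $E$ lie on which $D_i$. With $r_i=D_i\cdot\beta$, this gives
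\begin{equation}\label{eq:period}
\eta(\mathbf r)[\beta]=r_1!\cdots r_N!\,\langle\psi_{c_1(\beta)-2}\pt\rangle_\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:snc}]
Lemma \ref{lem:boundary} and \eqref{eq:opeD} give \eqref{eq:product}. Taking $k=0$ in \eqref{eq:opeS} gives $c^0_{p_1,\dots,p_m}=\eta(p_1,\dots,p_m)$. We also have
\[
W_L^r[\alpha]=\frac{r!}{r_1!\cdots r_N!}\Big(\prod_i\tau_{e_i}^{r_i}\Big)[\alpha].
\]
So \eqref{eq:main} follows from \eqref{eq:product}, \eqref{eq:degree0} and \eqref{eq:period}.

Suppose that $U$ contains a dense torus. Then $Y$ is rational, so $H_2(Y)$ is torsion free and numerical curve classes are homology classes. Our contact types are the integral points of the essential skeleton of $U$. By \cite[Theorem 1.2]{KY}, the mirror algebra has a basis $\vartheta_p$ with two properties. The coefficient of $\vartheta_0$, denoted $\operatorname{Trace}$, satisfies $\operatorname{Trace}(\vartheta_{p_1}\cdots\vartheta_{p_m})=\eta(p_1,\dots,p_m)$. The pairing $\operatorname{Trace}(ab)$ is non-degenerate. By \eqref{eq:opeS}, the element $\vartheta_{p_1}\cdots\vartheta_{p_m}-\sum_pc^p_{p_1,\dots,p_m}\vartheta_p$ pairs to zero with every $\vartheta_{p'}$. Hence it vanishes.
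\end{proof}

\subsection{Smooth divisors}
Let $D$ be smooth, and fix a very general point $x_0\in D$. The divisor $D$ is connected and has trivial canonical bundle. So no rational curve in $D$ passes through $x_0$.

Let $w$ be a sphere with coordinate $\zeta$, such that $w(0)=x_0$ and $w^{-1}(D)\subseteq\{0,\infty\}$. By generic smoothness, $H^0(w^*\V)\to T_{x_0}D$ is onto. The section $\zeta\partial_\zeta w$ spans the remaining direction of $\V_{x_0}$. So $w^*\V$ is trivial. Moreover $w(\infty)\in D$, since otherwise $\zeta^2\partial_\zeta w$ would be a non-zero section of $w^*\V$ vanishing at $0$.

Let $M_k$ be the variety of maps with $w^*D=k[0]+[\infty]$ and $w^*\V$ trivial. Let $b_k=\sum q^{[w]}$ count those with a prescribed leading term at $0$, lying over $x_0$. The next lemma is a form of the Cadman--Chen relation \cite{CC}.

\begin{lemma}\label{lem:CC}
We have $\eta(k,1)=(k+1)b_k$.
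\end{lemma}

\begin{proof}
Fix a curve class. The quotient $M'=M_k/\C^*$ has \'etale maps $ev_0,ev_\infty:M'\to D$, of degrees $d_0$ and $d_\infty$. Rescaling $\zeta$ acts on the leading term with weight $k$, so $b_k=kd_0$.

For sections $\xi_i$ of $w^*\V$, the function $\Omega(\zeta\partial_\zeta w,\xi_2,\dots,\xi_n)$ is constant on $\PP^1$. Evaluating it at $0$ and $\infty$ gives $k\,ev_0^*\Omega_D=-ev_\infty^*\Omega_D$, where $\Omega_D$ is the residue of $\Omega$. Integrating the squared moduli of these forms over $M'$ gives $d_\infty=k^2d_0$.

The boundary of $M'$ in the space of stable maps has dimension at most $n-2$. Since $D$ is not uniruled, the boundary curves miss a general point of $D$. Evaluation from the universal curve over $M'$ is thus proper above a neighbourhood of that point. Its degree is $\eta(k,1)$, and the pullback of $D$ is $k[0]+[\infty]$. Hence $\eta(k,1)=kd_0+d_\infty=(k+1)b_k$.
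\end{proof}

\begin{lemma}\label{lem:rec}
For $k\geq1$ we have $c^{k+1}_{k,1}=1$, $c^k_{k,1}=0$, and $c^s_{k,1}=b_{k-s}$ for $1\leq s<k$.
\end{lemma}

\begin{proof}
The first equality is the case $\beta=0$ treated above. Let $1\leq s\leq k$. Take $\Delta$ to be the unit disc, $h_0$ of type $s$ with $h_0(0)=x_0$, and the slice $f_+=f(h_0)$. Let $E=k[a]+[0]$. As $a\to0$, a sequence of solutions subconverges to $h_0$ with a non-constant tree of spheres attached at $0$.

Let $w_1,\dots,w_c$ be the non-constant spheres joined to $h_0$ through constant components only. They pass through $x_0$, so they do not lie in $D$. Each $w_i$ meets $D$ with some order $l_i\geq1$ at the node facing $h_0$, and also at another point. Cut the domain along a small circle around that node on each $w_i$. The part containing $\partial\Delta$ maps into the chart. By the argument principle, it contains $s+\sum l_i\geq2$ zeros of $x_1\circ h$. The $i$-th disc cut off contains $D\cdot\beta_i-l_i\geq1$ intersections with $D$, where $\beta_i$ is the class of the subtree starting at $w_i$.

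There are only two contact points. It follows that $c=1$, that the first part contains $a$ and $k=s+l_1$, and that $D\cdot\beta_1=l_1+1$. Since $D$ is ample, the tree is a single sphere $w\in M_l$, where $l=k-s\geq1$. In particular $c^k_{k,1}=0$.

Now let $s<k$, and put $a=-\epsilon^l$ with $\epsilon>0$. There are $\lambda\to0$ with $h(\lambda/\zeta)\to w(\zeta)$ for $\zeta\neq0$, and $\lambda/a\to0$. Fix a small $\varrho>0$. On the neck $|\lambda|/\varrho\leq|z|\leq1$, the function $\log|z^l(z-a)^{-k}x_1(h(z))|$ is the real part of a holomorphic function. Its means over the two boundary circles agree, so $|\lambda|^l/|a|^k$ is bounded above and below. We may therefore take $\lambda=\epsilon^k$.

Put $\zeta=\epsilon^k/z$. On the neck, $h$ has coordinates
\[
x_1=z^s(1+\epsilon^l/z)^k\,e^{\gamma_1}=\zeta^l(1+\epsilon^s/\zeta)^k\,e^{\gamma_1},\qquad x_i=\gamma_i\quad(i>1).
\]
Here $\gamma=\gamma^0+\gamma'(z)+\gamma''(\zeta)$, where $\gamma^0$ is constant and $\gamma',\gamma''$ are holomorphic and vanish at the origin. The slice condition says that $\gamma^0+\gamma'=f(h_0)$. The remaining unknowns are $\gamma''$ and a map on $\{|\zeta|\geq\varrho\}$ with datum $[\infty]$. They must match along $|\zeta|=\varrho$.

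This equation depends smoothly on $\epsilon$, including at $\epsilon=0$. There its solutions are the $w\in M_l$ whose leading term at $0$ is given by $\gamma^0$. Its linearization is bijective, because $H^*(w^*\V(-[0]))=0$. By the implicit function theorem, each such $w$ is the limit of exactly one solution for small $\epsilon$, and that solution is regular. Hence $c^s_{k,1}=b_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Define polynomials by $F_0=1$, $F_1=x$ and
\begin{equation}\label{eq:faber}
xF_k=F_{k+1}+\sum_{s=1}^{k-1}b_{k-s}F_s+(k+1)b_k\qquad(k\geq1).
\end{equation}
This is the classical recursion for Faber polynomials. By \eqref{eq:product} and Lemmas \ref{lem:CC} and \ref{lem:rec}, we have $\tau_k=F_k(W_L)$.

Define a linear functional by $\tr(x^m)=G_m$. We claim that
\begin{equation}\label{eq:trace}
\eta(k_1,\dots,k_m)=\tr(F_{k_1}\cdots F_{k_m}).
\end{equation}
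If all $k_a\leq1$, this is \eqref{eq:period}. By \eqref{eq:opeS}, both sides obey the recursion \eqref{eq:faber} in each argument. The claim follows by induction on $\sum\max\{k_a-1,0\}$. In particular, $\tr F_k=0$ for $k\geq1$.

Put $P(u)=1+\sum_{k\geq1}b_ku^{k+1}$ and $t=u/P(u)$. Applying $u\partial_u$ shows that \eqref{eq:faber} is equivalent to
\[
\sum_{k\geq1}\frac{F_k}{k}u^k=-\log(P(u)-xu)=-\log P(u)-\log(1-xt).
\]
Taking $\tr$ gives $\log P(u)=g(t)$, so $u=te^{g(t)}$. Therefore
\begin{equation}\label{eq:gen}
-\log(1-xt)=g(t)+\sum_{s\geq1}\frac{F_s(x)}{s}\,t^se^{sg(t)} .
\end{equation}
Set $x=W_L$ and take the coefficient of $t^r$.
\end{proof}

\begin{remark}
The counts in \cite{EA,To} use $\J$ that need not be adapted, but they agree with ours. Let such $\J$ converge to a generic adapted one. If $|p|\leq j_Y$, a bubble would be a sphere through $y$ with one contact point, contradicting \eqref{eq:noA1}. If $D$ is smooth, \eqref{eq:noA1} again excludes a constant principal component. For a non-constant one, the count of zeros in Lemma \ref{lem:rec} shows that bubbling needs two contact points.
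\end{remark}

\section{Lagrangians in Fano cyclic covers}\label{sec:covers}

\subsection{Preliminaries}
Let $\phi:X\to Y$ be as in Theorem \ref{thm:cover}, and write $\phi^*D=rD_X$. The class of $D$ is divisible by $r$. We give $X$ a K\"ahler form $\phi^*\omega+dd^c\rho$ with $\rho$ supported away from $L_X$ \cite[Proposition 3.3]{EA}, and we give $L_X$ the pulled back spin structure. Put
\[
\nu(\alpha)=\tfrac12\mu(\alpha)-\tfrac{r-1}{r}\,\alpha\cdot D,\qquad\text{so that}\qquad\nu(\alpha)\equiv\tfrac1r\,\alpha\cdot D\pmod\Z .
\]
By Riemann--Hurwitz, $\frac12\mu_{L_X}=\nu\circ\phi_*$ \cite[Lemma 3.5]{EA}. As $X$ is Fano, $\nu$ is a positive integer on every curve in $Y$.

The map $\phi_*:H_2(X,L_X)\to H_2(Y,L)$ is rationally surjective and preserves area. So if $L_X$ is monotone, then $\nu$ is a positive multiple of $\omega$, and \eqref{eq:pos} holds.

We now assume only \eqref{eq:pos}. We work below a fixed area bound, with almost complex structures close to $I$ and equal to $I$ near $D$. By Gromov compactness, $\nu$ remains positive on all non-constant discs and spheres. As in \cite{EA}, the super-potentials are defined using such small perturbations.

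Choose $y\in L$ very general, with a lift $\tilde y\in L_X$. A rational curve through a very general point is free, so
\begin{equation}\label{eq:noline}
\text{no sphere of Chern number one in $X$ passes through $\tilde y$.}
\end{equation}
This too persists under small perturbations. Take $\J$ generic, subject to $J_z=I$ for $z$ near $0$, and $J_z=J$ on $\partial\DD$ for a fixed generic $J$.

Let $E$ be an effective divisor of degree $e\leq r$ in the open disc $\DD^\circ$. Let $n(E)$ count the $\J$-holomorphic discs $v$ with
\[
v(1)=y,\qquad\nu(v)=e/r,\qquad v^*D\in E+r\Sym^k\DD^\circ\ \text{ for some }k\geq0 .
\]
The last condition defines a submanifold of $\Sym^{e+rk}\DD^\circ$, of complex codimension $e+(r-1)k=\frac12\mu(v)$. So the problem has index zero. It is regular for generic $\J$, as in \S\ref{sec:moduli}.

Suppose that the points of $E$ stay in a compact subset of $\DD^\circ$. Every bubble tree then has $D$-degree divisible by $r$, hence $\nu\geq1$. So bubbling forces $e=r$, a constant principal component, and a single tree, which must carry all of $E$. Such a tree is attached at an interior point, so it is one sphere through $y$ with $\nu=1$. This is impossible if $E$ is reduced, because $r\geq2$. It is also impossible for the fixed divisor $E=r[0]$. In that case the sphere would meet $D$ in a divisor divisible by $r$, so it would lift to $X$, contradicting \eqref{eq:noline}.

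Thus $n(r[0])$ is defined. For reduced $E$, the count $n(E)$ is defined and depends only on $e$. We denote it by $n_e$. Only the constant disc has $\nu=0$, so $n_0=1$.

\subsection{Super-potentials}

\begin{lemma}\label{lem:ne}
For $0\leq e\leq r$ we have $n_e=(W_L^D)^e$.
\end{lemma}

\begin{proof}
Move one point of $E$ to a point $\chi\in\partial\DD\setminus\{1\}$. The bubble tree at $\chi$ has $D$-degree $1$ modulo $r$, and $0<\nu\leq1$. So it has $\nu=1/r$, the least possible value. It is therefore a single disc, and this disc is simple by Lazzarini's decomposition theorem \cite{La}. The rest of the limit has $\nu<1$, so it has no other bubbles.

Gluing gives $n_e=n_{e-1}B$. Here $B$ counts unparametrized $J$-holomorphic discs with $\nu=1/r$, with a boundary marked point at a generic point of $L$, and with divisor of the form $[z]+rF$.

Fix a class $\gamma$ with $\nu(\gamma)=1/r$ and $\gamma\cdot D=1+rk$. Without the condition on the divisor, these discs form a closed oriented manifold $\mathscr M$, because $\nu(\gamma)$ is minimal. Its dimension is $\mu(\gamma)-2=2(r-1)k$. Identify the domain with the upper half-plane $\mathbb H$, with the marked point at $\infty$, and let $\Gamma=\operatorname{Aut}(\mathbb H,\infty)$. Then $B[\gamma]$ is the intersection number of the two proper maps
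\[
\mathscr M\longrightarrow\Sym^{1+rk}\mathbb H/\Gamma\longleftarrow(\mathbb H\times\Sym^k\mathbb H)/\Gamma .
\]
The group $\Gamma$ acts simply transitively on barycentres. So the middle space is a direct factor of $\Sym^{1+rk}\mathbb H$, and is a contractible manifold. If $k>0$, the cycle $\mathscr M$ has positive dimension and is null-homologous, so $B[\gamma]=0$. If $k=0$, then $B[\gamma]=W_L[\gamma]$.

Finally, \eqref{eq:pos} forces $v\cdot D\leq1$ for discs of Maslov index $2$. Hence $B=W_L^D$.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose $\nu(\alpha)=1$ and $\alpha\cdot D=r\ell$ with $\ell\geq1$. Then
\[
n_r[\alpha]=\ell\cdot(\phi_*W_{L_X})[\alpha]+\frac{(r\ell)!}{(\ell-1)!}\sum_{\beta\mapsto\alpha}\langle\psi_{c_1(\beta)-2}\pt\rangle_\beta .
\]
\end{lemma}

\begin{proof}
Fix a reduced divisor $E_0$ of degree $r$, and let $E=tE_0$ with $t\to0^+$. By the discussion above, there are two kinds of limit. One is a disc counted by $n(r[0])$. The other is the constant disc with one sphere $w$ attached at $0$.

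\emph{Discs.} Each regular disc $v$ counted by $n(r[0])$ deforms uniquely to small $t$, with the same sign. As $v^*D$ is divisible by $r$, it has a unique lift $u$ with $u(1)=\tilde y$. The lift has Maslov index $2$ and $u(0)\in D_X$, and every such $u$ arises in this way.

The map $d\phi$ identifies sections of $u^*TX$ with sections of $v^*TY$ whose normal component vanishes on $(r-1)u^*D_X$. This identifies the two linearized problems, together with their orientations.

Deform $\phi^*\J$ to a generic domain-independent structure on $X$. A disc bubble would leave a constant principal component, which contradicts $u(0)\in D_X$. A sphere bubble contradicts \eqref{eq:noline}. At the end of the deformation, each Maslov index $2$ disc through $\tilde y$ is counted once for each of its $\ell$ intersections with $D_X$. This gives the first term.

\emph{Spheres.} Choose $a,\lambda\to0$ with $v(a+\lambda z)\to w(z)$. All the intersections with $D$ converge to those of $w$, and $w(\infty)=y$. So $(tE_0-a)/\lambda$ stays bounded. If $t/\lambda\to0$, then $w^*D$ is divisible by $r$, contradicting \eqref{eq:noline}. We may thus take $\lambda=t$ and $a=0$. Then $w\in\mathscr G_{E_0}$, in the notation of Lemma \ref{lem:desc} with $e=r$ and $k=\ell-1$.

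That lemma applies. Indeed $c_1(\beta)=1+(r-1)\ell=r\ell-k$. The class $\beta$ is indecomposable, because $\nu(\beta)=1$. By \eqref{eq:noline}, $\mathscr G_{r[0]}$ therefore consists of constant maps with one bubble, which must sit at $0$. Indecomposability also shows that $\mathscr G_{E_0}$ has no bubbles.

Write $w^*D=E_0+rF$. Deformations of $w$ with $E_0$ fixed are the sections of $w^*TY$ whose normal component vanishes on $E_0+(r-1)F$. These form a bundle of degree zero. For very general $y$ it is trivial, by generic smoothness. So every $w\in\mathscr G_{E_0}$ is regular. Gluing it to the constant disc gives exactly one solution for each small $t$, with positive sign. Lemma \ref{lem:desc} now gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Both sides of \eqref{eq:cover} are supported on classes with $\nu(\alpha)=1$ and $\alpha\cdot D=r\ell\geq0$. If $\ell=0$, the discs miss the branch locus and lift uniquely through $\tilde y$. This gives $W_L^{Y\setminus D}$. If $\ell\geq1$, combine Lemmas \ref{lem:ne} and \ref{lem:zero} and divide by $\ell$. Note that $(W_L^D)^r[\alpha]=0$ unless $\ell=1$.
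\end{proof}

\subsection{Weak LG-models}
Set $q=1$. A Laurent polynomial $f$ in $n$ variables is a \emph{weak LG-model} for $Y$ if $c_0(f^m)=G_m$ for all $m$. Equivalently, $c_0(Q(f))=\tr Q$ for every polynomial $Q$. The identities \eqref{eq:trace} and \eqref{eq:gen} involve no Lagrangian, so they hold for any smooth anti-canonical $D$.

\begin{proof}[Proof of Theorem \ref{thm:LG}]
We have $K_X+D_X=\phi^*(K_Y+D)=0$. So $X$ is Fano, and $D_X$ is smooth and anti-canonical. Let $E$ be a general reduced divisor of degree $m$ in $\C$. Composition with $\phi$ is a bijection from the spheres through $\tilde y$ that meet $D_X$ in $E$ to the spheres through $y$ that meet $D$ in $rE$. By \eqref{eq:period} for $X$ and \eqref{eq:trace} for $Y$,
\[
G^X_m=\eta^X(1,\dots,1)=\eta^Y(r,\dots,r)=\tr(F_r^m).
\]
Since $r$ divides $c_1(Y)$, the series $g$ is a series in $t^r$. The coefficient of $t^r$ in \eqref{eq:gen} then gives $F_r=x^r-G_r$. Hence $G^X_m=c_0\big((f^r-c_0(f^r))^m\big)$ for every $m$.
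\end{proof}

\subsection{Double covers of index one}\label{sec:example}
Let $n\equiv3\pmod4$, so that $L=\mathbb{RP}^n\subseteq\PP^n$ is spin. It is disjoint from the Fermat hypersurface $D$ of degree $2n$. The double cover $X$ branched along $D$ is Fano of index one, and $L_X$ is a monotone Lagrangian sphere.

Here $c_1(\PP^n)-D$ is negative, and $L$ is not Maslov positive. The minimal Maslov number of $L$ is $n+1$, so $W_L=0$. The only curve class with $\nu=1$ is the line, whose point descendant is $1$. Theorem \ref{thm:cover} gives
\[
W_{L_X}=-\frac{(2n)!}{n!}.
\]
For the sextic double solid this is $-120$. The right side of the formula in \cite[Theorem 1.1]{EA} is zero in these examples, so the additional terms in \eqref{eq:cover} cannot be dropped.

\begin{thebibliography}{DTVW}

\bibitem[Bu]{Bu} N. Budur, \emph{Loops and mirrors}, arXiv:2611.14110.

\bibitem[CC]{CC} C. Cadman and L. Chen, \emph{Enumeration of rational plane curves tangent to a smooth cubic}, Adv. Math. 219 (2008).

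\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem[DTVW]{DTVW} L. Diogo, D. Tonkonog, R. Vianna and W. Wu, \emph{An open-string quantum Lefschetz formula: monotone case}, arXiv:2612.15246.

\bibitem[EA]{EA} M. El Alami, \emph{An open GW-formula for Lagrangians in Fano varieties}, arXiv:2305.02102.

\bibitem[El]{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup\'er. 6 (1973).

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[GP]{GP} S. Ganatra and D. Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020).

\bibitem[Gi]{Gi} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), no. 13.

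\bibitem[GrP]{GrP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[GRZ]{GRZ} T. Gr\"afnitz, H. Ruddat and E. Zaslow, \emph{The proper Landau--Ginzburg potential is the open mirror map}, Adv. Math. (2024).

\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[J1]{J1} S. Johnston, \emph{Comparison of non-archimedean and logarithmic mirror constructions via the Frobenius structure theorem}, arXiv:2204.00940.

\bibitem[J2]{J2} S. Johnston, \emph{Quantum periods, toric degenerations and intrinsic mirror symmetry}, arXiv:2501.01408.

\bibitem[KWY]{KWY} S. Keel, L. White and T. Y. Yu, \emph{Log Calabi--Yau mirror symmetry and non-archimedean disks}, arXiv:2411.04067.

\bibitem[KY]{KY} S. Keel and T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. 198 (2023).

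\bibitem[La]{La} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[Ma]{Ma} T. Mandel, \emph{Fano mirror periods from the Frobenius structure conjecture}, arXiv:1903.12014.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem[RRS]{RRS} J. Robbin, Y. Ruan and D. Salamon, \emph{The moduli space of regular stable maps}, Math. Z. 259 (2008).

\bibitem[To]{To} D. Tonkonog, \emph{From symplectic cohomology to Lagrangian enumerative geometry}, arXiv:1711.03292.

\bibitem[Yo]{Yo} F. You, \emph{The proper Landau--Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, Comm. Math. Phys. 405 (2024), Paper 79.

\end{thebibliography}
\end{document}
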